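# Exact and logarithmic differentials with prescribed singularities in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the projective line in characteristic $p$, we determine the possible orders of an exact differential and the possible residues of a logarithmic differential with a single zero. In the exact case the answer is a system of linear inequalities. In the logarithmic case it is the non-vanishing of an explicit integer, which depends only on the vanishing partial sums of the residues. With at least $20p$ poles, this amounts to a congruence and one arithmetic obstruction. As applications, we determine the possible multipliers at the fixed points of an automorphism of order $p$ of the $p$-adic open disc, and the ways in which a branch point of an Artin–Schreier cover can split in a family.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A nonzero rational differential on $\mathbb P^1_k$ is *exact* if it has the form $df$, and *logarithmic* if it has the form $df/f$. An exact differential has no residues. A logarithmic differential has only simple poles, with residues in $\mathbb F_p^*$. These two kinds of differentials govern the degenerations of cyclic covers of degree $p$. This article answers the following question:

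> *Which orders occur for an exact differential, and which residues occur for a logarithmic differential with a single zero?*

The logarithmic problem goes back to Green–Matignon [GM] and Henrio [He]. Sufficient conditions and some obstructions are given in [He, BWZ]. The exact problem arises from a question of Pries and Zhu [PZ], and special cases are treated by Dang [Da]. Over $\mathbb C$, differentials with prescribed orders and residues were classified by Gendron and Tahar [GT1, GT2], whose strategy we adapt.

### 1.1. Definitions

We write $\langle t\rangle\in\{0,\dots,p-1\}$ for the remainder of an integer $t$ modulo $p$.

Let $\mu=(\mu_1,\dots,\mu_n)$ be integers with sum $-2$. A differential is *of type* $\mu$ if its divisor is $\sum\mu_iP_i$ with distinct points $P_i$. For $I\subset\{1,\dots,n\}$ we put
$$b_i=\langle\mu_i\rangle,\qquad \kappa=\frac{2+\sum b_i}{p},\qquad w_I=\sum_{i\in I}(p-2-b_i)+\sum_{i\notin I}b_i .$$

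A *configuration* is a tuple $h=(h_1,\dots,h_n)$ of $n\ge2$ elements of $\mathbb F_p^*$ with sum zero. Its *conductor* is $m=n-1$. Throughout, $q$ denotes $\lfloor m/p\rfloor$. The configuration is *realizable* if there are distinct $x_i\in k$ and $c\in k^*$ with
$$\sum_{i=1}^n\frac{h_i\,dz}{z-x_i}=\frac{c\,dz}{\prod_i(z-x_i)} .$$
Modulo affine transformations, the solutions $x$ form a locally closed subset $V(h)\subset\mathbb P^{n-2}$.

A partition $\pi$ of $\{1,\dots,n\}$ is *resonant* if $h$ sums to zero on each of its $|\pi|$ blocks. We put
$$N(h)=\sum_{\pi\text{ resonant}}(-m)^{|\pi|}\prod_{J\in\pi}(|J|-1)!\,.$$

### 1.2. Exact differentials

**Theorem 1.1.** *There is an exact differential of type $\mu$ if and only if:*

*i) no $b_i$ equals $p-1$;*

*ii) $w_I\ge p-2$ for every subset $I$ with $|I|\not\equiv\kappa\pmod 2$.*

Call a tuple $(e_1,\dots,e_s)$ of positive integers *exact* if $dz/\prod(z-y_i)^{e_i}$ is exact for some distinct $y_i\in k$.

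**Corollary 1.2.** *Put $a_i=\langle e_i-1\rangle$. The tuple $(e_1,\dots,e_s)$ is exact if and only if neither any $e_i$ nor $\sum e_i$ is congruent to $1$ modulo $p$, and every $I\subset\{1,\dots,s\}$ satisfies*
$$\Big\langle\sum_{i\in I}a_i\Big\rangle\le 1+\sum_{i\in I}(a_i-1)+\sum_{i\notin I}(p-1-a_i).\tag{1.1}$$

### 1.3. Logarithmic differentials

The following criterion holds for every prime and every conductor.

**Theorem 1.3.** *A configuration $h$ is realizable if and only if $N(h)\neq0$. In that case $p\nmid m$, the variety $V(h)$ is smooth of pure dimension $q$, and its closure has degree*
$$\frac{-N(h)}{m^2\prod_{i=1}^{q}(ip-m)} .$$

For instance, if $p=3$ and $h=(1,1,1,-1,-1,-1)$, then $N(h)=100$ and $V(h)$ is a curve of degree $2$. If $p=5$ and $h$ consists of seven entries $1$ and two entries $-1$, then $N(h)=0$. The second example belongs to a general family.

**Definition 1.4.** A configuration $h$ is *obstructed* if there are $u\in\mathbb F_p^*$ and integers $r_i\equiv uh_i \pmod p$ such that
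$$\Big\langle\sum_{r_i>0}r_i\Big\rangle>1+\sum_i(|r_i|-1).$$

**Theorem 1.5.** *A realizable configuration has conductor prime to $p$ and is not obstructed. If $n\ge20p$, the converse holds.*

The obstruction comes from the branched cover $\prod(z-x_i)^{r_i}$. When $\sum r_i=0$ and this cover has degree less than $p$, the inequality says that the degree is smaller than the ramification index $m$ at infinity. This is the obstruction known over $\mathbb C$. In characteristic $p$ it persists for covers of arbitrarily large degree.

We do not know whether the converse in Theorem 1.5 holds for $n<20p$. For each $p$ this leaves finitely many configurations, and Theorem 1.3 decides each of them.

### 1.4. Applications

**Automorphisms of the $p$-adic disc.** Let $R$ range over the finite extensions of the Witt ring $W(k)$ that contain a fixed primitive $p$-th root of unity $\zeta$.

**Proposition 1.6.** *For $h\in(\mathbb F_p^*)^n$ with $n\ge2$, the following are equivalent:*

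*i) for some $R$, an $R$-automorphism of order $p$ of $R[[Z]]$ has exactly $n$ fixed points, with multipliers $\zeta^{1/h_1},\dots,\zeta^{1/h_n}$;*

*ii) there is such an automorphism whose fixed points are mutually equidistant;*

*iii) $N(h)\ne0$.*

**Artin–Schreier covers.** A branch point of $y^p-y=f$ has *conductor* $e$ if $f$ can be chosen with a pole there of order $e-1$ prime to $p$. The closure relations between the strata of Artin–Schreier curves studied in [PZ] are governed by the splittings of branch points.

**Proposition 1.7.** *A branch point of conductor $e$ can split into branch points of conductors $e_1,\dots,e_s$, in an equal-characteristic deformation of constant genus, if and only if $\sum e_i=e$ and $(e_1,\dots,e_s)$ satisfies the conditions of Corollary 1.2.*

### 1.5. Links with other work

For $m<p$ the set $V(h)$ is finite, and the formula of Theorem 1.3 is the one found over $\mathbb C$ by Sugiyama [Su] and Chen–Prado [CP]. A counting formula in positive characteristic, with the resulting existence criterion, appears in the recent preprint [FR]. Our contribution concerns $m>p$, where the solutions move in families and cannot be counted. In that range Henrio [He] proved that $h$ is realizable if it splits into at most $q+1$ minimal blocks of sum zero. Bouw, Wewers and Zapponi [BWZ] obtained existence and non-existence results by reducing Belyi maps. Both kinds of differentials also appear in the moduli spaces of [Hi].

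The inequalities of Theorem 1.1 have the shape of the $\mathfrak{sl}_2$ fusion rules at level $p-2$, familiar from Mochizuki's dormant indigenous bundles [Mo]. Proposition 4.1 is modelled on the relation used in [PPZ] to compute Witten's $r$-spin class in genus zero. Neither theory is needed in the proofs.

### 1.6. Organization of the article

We take three ideas from [GT2]. Differentials are built from a few explicit bricks by smoothing twisted differentials. Their degenerations are controlled by the resonances among the residues. Obstructions come from an associated branched cover.

The flat metric is not available in characteristic $p$. In its place, we add a simple zero to the differential and compute the degree of the locus where this zero meets a given pole. This degree does not depend on the pole, and both Theorem 1.1 and Theorem 1.3 follow from the resulting relations.

Section 2 collects the tools and Section 3 the obstructions. Section 4 treats exact differentials. Sections 5 and 6 prove Theorems 1.3 and 1.5. Section 7 contains the applications.

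## 2. Background and toolbox

### 2.1. Exactness and degrees

A differential is exact if and only if the Cartier operator kills it. Equivalently, its expansion at one point, and then at every point, has no term $t^{pj-1}dt$. Its partial fraction expansion can then be integrated term by term. In particular, none of its orders is congruent to $-1$ modulo $p$. Multiplication by a $p$-th power preserves exactness, so the existence of an exact differential of type $\mu$ depends only on $(b_1,\dots,b_n)$.

The *degree* of a cone of pure dimension in affine space means the degree of its closure. The empty set has degree $0$, and is allowed in statements about pure dimension.

We use Bézout's theorem in the following form. Let $X$ be a closed reduced cone of pure dimension $r\ge2$, and let $\ell$ be a linear form that vanishes on no component of $X$. Then the divisor of $\ell$ on $X$ is a cycle of dimension $r-1$ and degree $\deg X$.

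### 2.2. Elementary bricks

We need two families of exact differentials.

**(B1)** Let $r\geq 1$ be prime to $p$. Then $d\big(1/(z^r-1)\big)$ has $r$ double poles, and has order $r-1$ at $0$ and at $\infty$.

**(B2)** Let $r>0$ be divisible by $p$, and let $0\le b\le p-2$. Then $d\big(1/(z^r+z^{b+1}+1)\big)$ has $r$ double poles, order $b$ at $0$, and order $2r-2-b$ at $\infty$. For $r=0$ we use $z^bdz$.

These differentials have no other zeros or poles.

### 2.3. Parameter spaces

Let $h$ be a configuration with $M$ entries. For $x\in\mathbb A^M$, expand at infinity:
$$\omega_x=\sum_i\frac{h_i\,dz}{z-x_i}=\sum_{j\ge1}S_j(x)z^{-j-1}dz,\qquad S_j=\sum_ih_ix_i^j .$$
Note that $S_{pj}=S_j^p$. For $m$ prime to $p$, let $L_m(h)$ be the scheme defined by $S_m\ne0$ and by $S_j=0$ for all $j<m$ prime to $p$. Its points are those where $\omega_x$ has order exactly $m-1$ at infinity. For $M=m+1$ they are the realizations of $h$.

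**Lemma 2.1.** *The functions $S_j$, for $j\le m$ prime to $p$, have independent differentials along $L_m(h)$. Hence $L_m(h)$ is a smooth cone of pure dimension $M-m+1+q$.*

*Proof.* The differential $\omega_x$ has at least $m+1$ poles, so the $x_i$ take at least $m+1$ values. The rows $(jh_ix_i^{j-1})_i$ are then independent by Vandermonde. ∎

For a tuple $a=(a_1,\dots,a_s)$ of non-negative integers with sum $d$, let $Y(a)\subset\mathbb A^s$ be the set of tuples of distinct points such that $dz/\prod(z-y_i)^{a_i+1}$ is exact. Suppose now that all $a_i$ are positive. For $y\in\mathbb A^s$ and a polynomial $A$ of degree less than $d$, put
$$B=\prod(z-y_i)^{a_i},\qquad \Pi=\prod(z-y_i),\qquad f=\frac AB=\sum_{j\ge1}c_jz^{-j}.$$
Then $df=\Lambda(A)\,dz/(B\Pi)$, where $\Lambda(A)=A'\Pi-A\sum_i a_i\Pi/(z-y_i)$. In particular
$$\Lambda(A)(y_i)=-a_iA(y_i)\prod_{j\ne i}(y_i-y_j).\tag{2.1}$$

If no root of $B$ has multiplicity $\ge p$, then $\Lambda$ is injective. Indeed, $\Lambda(A)=0$ makes $f$ a $p$-th power whose poles have order less than $p$ and which vanishes at infinity.

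For $m$ prime to $p$, let $E_m(a)\subset\mathbb A^{s+d}$ be the scheme of pairs $(y,A)$ defined by the $m-q$ equations $c_m=1$ and $c_j=0$ for $j<m$ prime to $p$. These equations say that $\Lambda(A)$ has degree $d+s-1-m$ and leading coefficient $-m$.

**Lemma 2.2.**

*i) The map $(y,A)\mapsto(c_1,\dots,c_{d+s})$ is étale wherever all the quantities (2.1) are nonzero.*

*ii) If $m=d+s-1$ is prime to $p$, then $E_m(a)$ is smooth of pure dimension $q+1$. It projects onto $Y(a)$, bijectively if all $a_i<p$.*

*iii) For any non-negative $a_i$ with $m=d+s-1$, we have $\dim Y(a)\le q+1$. If some $a_i\ge p$, then $\dim Y(a)\le q$.*

*Proof.* A tangent vector changes $f$ by
$$\dot f=\dot A/B+f\sum_i a_i\dot y_i/(z-y_i).$$
If $\dot y_i\ne0$, this function has a pole of order $a_i+1$ at $y_i$. So $\dot f\neq0$ for every nonzero tangent vector. Its denominator divides $B\Pi$, so it vanishes at infinity to order at most $d+s$. This proves i).

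In ii) we have $\Lambda(A)=-m$, so i) applies at every point and the $y_i$ are distinct. Surjectivity follows by integrating term by term. Bijectivity follows from the injectivity of $\Lambda$.

For iii), if $Y(a)$ is not empty, then $m$ and all $a_i$ are prime to $p$. Replacing each $a_i$ by $\langle a_i\rangle$ does not change $Y(a)$. It lowers $m$ by a multiple of $p$, which is positive if some $a_i\ge p$. Now apply ii). ∎

### 2.4. Smoothing twisted differentials

The next statement is an analogue of the smoothing of two-level twisted differentials [BCGGM].

**Proposition 2.3.** *Suppose that $h$ is the disjoint union of realizable configurations $h_J$ with $n_J$ entries, and that the tuple $(n_J)$ is exact. Then $h$ is realizable.*

*Proof.* Put $m_J=n_J-1$. By exactness, $m$ and the $m_J$ are prime to $p$. Consider
$$\eta(y,v)=\sum_J\ \sum_{l\le m_J,\ p\nmid l}v_{J,l}\,(z-y_J)^{-l-1}dz .$$
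By hypothesis there is $(y^0,v^0)$ with $\eta(y^0,v^0)=dz/\prod(z-y^0_J)^{n_J}$. In particular $v^0_{J,m_J}\ne0$.

Let $G_j(y,v)$ be the coefficient of $z^{-j-1}dz$ in $\eta(y,v)$. By Lemma 2.2 i) with $a_J=m_J$, the $G_j$ with $j<m$ prime to $p$ have independent differentials at $(y^0,v^0)$.

Choose a realization $u_J^0$ of $h_J$, scaled so that $S_{m_J}(u_J^0)=v^0_{J,m_J}$. Let $\tau$ be a parameter, and put $M=\prod m_J$ and $\epsilon_J=\tau^{M/m_J}$. By Lemma 2.1 there is a vector $u_J$ of power series in $\tau$ and $v-v^0$, with constant term $u_J^0$, such that
$$S_l(u_J)=\epsilon_J^{\,m_J-l}\,v_{J,l}\qquad(l\le m_J,\ p\nmid l).$$

Put $x_i=y_J+\epsilon_Ju_{J,i}$ for $i\in J$. Then
$$\omega_x=\sum_J\sum_{l\ge1}\epsilon_J^{\,l}S_l(u_J)(z-y_J)^{-l-1}dz=\tau^M\big(\eta(y,v)+O(\tau)\big).$$
Indeed, the coefficients with $l>m_J$ are divisible by $\tau^{M+1}$. Those with $l<m_J$ and $p\mid l$ are $p$-th powers of earlier ones.

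By the formal implicit function theorem, the equations $\tau^{-M}S_j(x)=0$, for $j<m$ prime to $p$, have a solution over $k[[\tau]]$ through $(y^0,v^0)$. On this solution $\tau^{-M}S_m(x)$ is a unit. So $L_m(h)$ has a $k((\tau))$-point and is not empty. ∎

## 3. Obstructions

All our inequalities come from one lemma.

**Lemma 3.1.** *If $A,B\in k[z]$ have nonzero Wronskian $A'B-AB'$ of degree $w$, then $\langle\deg B\rangle\le w+1$.*

*Proof.* While the two degrees are congruent modulo $p$, lower the larger one by subtracting $cz^{pj}$ times the other polynomial. This does not change the Wronskian, so neither polynomial becomes zero. We reach $A_1,B_1$ with incongruent degrees, and then $w+1=\deg A_1+\deg B_1$.

The polynomial $B$ is a combination of $A_1$ and $B_1$ with coefficients in $k[z^p]$, in which the leading terms cannot cancel. So $\deg B$ is congruent to $\deg A_1$ or to $\deg B_1$. ∎

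**Proposition 3.2.** *The conditions of Theorem 1.1 and of Corollary 1.2 are necessary.*

*Proof.* The congruence conditions were noted in Section 2.1. Suppose that $\prod(z-y_i)^{b_i}dz$ is exact. Put $a_i=p-1-b_i$ and $d_I=\sum_{i\in I}a_i$.

Dividing by $\prod_{i\in I}(z-y_i)^p$ and integrating, we obtain a function $A/B$ with $A\in k[z]$ and $B=\prod_{i\in I}(z-y_i)^{a_i}$. The Wronskian of $A$ and $B$ has degree $w_I$, computed over the finite points. Lemma 3.1 gives $\langle d_I\rangle\le w_I+1$, which is (1.1).

For Theorem 1.1, choose the coordinate so that all $P_i$ are finite. The definitions give
$$2d_I=w_I+2+p(|I|-\kappa).$$
If $|I|-\kappa$ is odd, then $w_I\equiv p\pmod 2$ and $d_I\equiv(w_I+2+p)/2\pmod p$. For such $I$ we therefore have
$$w_I<p-2\ \Longrightarrow\ \langle d_I\rangle=\tfrac12(w_I+2+p)\ge w_I+3.\tag{3.1}$$
Since $\langle d_I\rangle\le w_I+1$, it follows that $w_I\ge p-2$. ∎

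**Proposition 3.3.** *A realizable configuration has conductor prime to $p$ and is not obstructed.*

*Proof.* A realization has $S_j=0$ for $j<m$ and $S_m\ne0$. Since $S_{pj}=S_j^p$, we get $p\nmid m$.

Given integers $r_i\equiv uh_i$, put $B=\prod_{r_i>0}(z-x_i)^{r_i}$ and $A=\prod_{r_i<0}(z-x_i)^{-r_i}$. Then $B'/B-A'/A=uc/\prod(z-x_i)$. So the Wronskian has degree $\sum(|r_i|-1)$, and Lemma 3.1 applies. ∎

## 4. Exact differentials

Put $\delta(a)=\deg Y(a)$ if all entries of $a$ lie in $\{1,\dots,p-1\}$, and $\delta(a)=0$ otherwise. This function is symmetric in the entries.

### 4.1. Adding a simple zero

Let $a^{(i)}$ be obtained from $a$ by lowering $a_i$ by one. Let $a^{(ij)}$ be obtained by replacing $a_i$ and $a_j$ by their sum.

**Proposition 4.1.** *Let $s\ge2$ and $a\in\{1,\dots,p-1\}^s$, and suppose that $m=d+s-2$ is prime to $p$. Then*
$$\delta(a^{(i)})+\sum_{j\ne i}\delta(a^{(ij)})$$
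*does not depend on $i$.*

*Proof.* On $E_m(a)$ we have $\Lambda(A)=-m(z-\xi)$ for a regular function $\xi$, which is the position of the additional zero.

Let $U$ be the open set of pairs $(y,\xi)\in\mathbb A^{s+1}$ for which $B$ has no root of multiplicity $\ge p$. Over $U$, the linear map $\Lambda$ is injective on every fibre. So the part $X$ of $E_m(a)$ lying over $U$ embeds as a closed subscheme of $U$, and it is a cone. By (2.1),
$$m(y_i-\xi)=a_iA(y_i)\prod_{j\ne i}(y_i-y_j).\tag{4.1}$$

We identify the zero schemes of the factors on the right.

- If $a_i\ge2$, the subscheme $A(y_i)=0$ of $X$ is $E_m(a^{(i)})$. If $a_i=1$ it is empty, because $df$ would have a denominator of degree $m$ while being equivalent to $-mz^{-m-1}dz$ at infinity.
- The subscheme $y_i=y_j$ of $X$ is $E_m(a^{(ij)})$ if $a_i+a_j<p$. Otherwise it is empty.

By Lemma 2.2 ii), these subschemes are smooth of dimension $q+1$. Their degrees are $\delta(a^{(i)})$ and $\delta(a^{(ij)})$.

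Counting equations shows that every component of $X$ has dimension at least $q+2$. So $X$ is smooth of dimension $q+2$ along these subschemes. It is so elsewhere by Lemma 2.2 i).

Let $\overline X$ be the closure of $X$ in $\mathbb A^{s+1}$. By (4.1) and Bézout's theorem, the sum in the statement equals $\deg\overline X$, provided that $(\overline X\setminus U)\cap\{\xi=y_i\}$ has dimension at most $q$.

Exactness is a closed condition. So at a point of this set, the differential $(z-\xi)\,dz/(B\Pi)$ is exact. It has no finite zero, and its poles have total order $m+1$. Since the point is not in $U$, at least two of the $y_j$ coincide at a root of $B$ of multiplicity $\ge p$. The pole there has order at least $p+1$. Lemma 2.2 iii) now gives the required bound. ∎

### 4.2. Balancing two orders

**Lemma 4.2.** *Let $a\in\{1,\dots,p-1\}^s$ with $d+s-1$ prime to $p$ and $a_1\ge a_2+2$. Then*
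$$\delta(a_1-1,a_2+1,a_3,\dots,a_s)\ge\delta(a).$$

*Proof.* We use induction on $s$. Apply Proposition 4.1 to $c=(a_1,a_2+1,a_3,\dots,a_s)$, with $i=1$ and with $i=2$. It gives
$$\delta(c^{(1)})-\delta(c^{(2)})=\sum_{j\ge3}\big(\delta(c^{(2j)})-\delta(c^{(1j)})\big).$$
The left side is the difference to be estimated. The right side is zero if $s=2$.

If $c_1+c_j\ge p$, then $\delta(c^{(1j)})=0$. Otherwise, the tuples $c^{(2j)}$ and $c^{(1j)}$ differ only in the pairs $(c_1,c_2+c_j)$ and $(c_1+c_j,c_2)$. These pairs have the same sum, and the entries of the first lie between those of the second. So $\delta(c^{(2j)})\ge\delta(c^{(1j)})$ by repeated use of the induction hypothesis. ∎

Put $a_i=p-1-b_i$ and send a third point to infinity. The lemma then has the following consequence for $n\ge3$. *If $(b_1,\dots,b_n)$ occurs for an exact differential and $b_i\ge b_j+2$, then so does the tuple obtained by replacing $(b_i,b_j)$ by $(b_i-1,b_j+1)$.*

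### 4.3. Reduction to the bricks

*Proof of Theorem 1.1.* Only sufficiency remains. For $p=2$ all $b_i$ vanish and $dz$ suffices, so let $p$ be odd.

Call an index $i$ *interior* if $0<b_i<p-2$. For distinct interior indices with $b_i\ge b_j$, consider the move that replaces $(b_i,b_j)$ by $(b_i+1,b_j-1)$. It preserves $\kappa$ and condition i), and it increases $\sum b_i^2$. As long as there are three interior indices, perform any such move that preserves ii). By Section 4.2, it suffices to treat the resulting tuple.

We claim that this tuple has at most two interior indices. Call $I$ *tight* if $|I|\not\equiv\kappa\pmod 2$ and $w_I=p-2$. A move changes $w_I$ by $\pm2$ if $I$ separates $i$ from $j$, and leaves it unchanged otherwise. Moreover $w_I\equiv p\pmod 2$ for the sets in ii). So if no move is available, every pair of interior indices is separated by a tight set.

If there are three interior indices, there are therefore two different tight sets $I$ and $I'$. Their symmetric difference has even cardinality, and each of its elements contributes $p-2$ to $w_I+w_{I'}=2(p-2)$. So it has exactly two elements, and every other index contributes $0$. An interior index outside it contributes a positive amount, which is a contradiction.

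We may thus assume that $b_i\in\{0,p-2\}$ for $i\ge3$. We may also assume $n\ge2$, since $dz$ settles $n=1$. Let $I_0$ be the set of $i\ge3$ with $b_i=p-2$, and let $r=|I_0|$. Then
$$b_1+b_2+2-2r=p(\kappa-r).$$

If $\kappa-r$ is even, condition ii) for $I_0\cup\{1\}$ and $I_0\cup\{2\}$ gives $b_1=b_2$. Hence $r\equiv b_1+1\pmod p$, and we use (B1).

If $\kappa-r$ is odd, condition ii) for $I_0$ and $I_0\cup\{1,2\}$ gives $b_1+b_2=p-2$. Hence $p\mid r$, and we use (B2) with $b=b_1$.

In both cases the remaining points have $b_i=0$ and can be placed anywhere else. ∎

*Proof of Corollary 1.2.* Necessity is Proposition 3.2. For sufficiency, apply Theorem 1.1 to the $s$ poles and the point $\infty$.

If ii) fails for a subset $\tilde I$, then $\langle d_{\tilde I}\rangle\ge w_{\tilde I}+3$ by (3.1). Now drop the contribution of $\infty$ from both sides. If $\infty\notin\tilde I$, then $d_{\tilde I}$ is unchanged and $w_{\tilde I}$ does not increase. If $\infty\in\tilde I$, then $w_{\tilde I}$ decreases by $a_\infty-1$ and $\langle d_{\tilde I}\rangle$ decreases by $a_\infty$. In both cases (1.1) fails for $\tilde I\setminus\{\infty\}$. ∎

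## 5. Logarithmic differentials

Fix $n=m+1$. When $m$ is prime to $p$, put $D(h)=\deg L_m(h)$ for each configuration $h$ with $n$ entries. This is the degree of the closure of $V(h)$, so it is positive exactly when $h$ is realizable. Extend $D$ by zero to a symmetric function on $\mathbb F_p^n$.

### 5.1. Adding a simple zero

**Proposition 5.1.** *Suppose that $p\nmid m$. For $H\in(\mathbb F_p^*)^{n+1}$, the sum $\sum_{j\ne i}D(H^{(ij)})$ does not depend on $i$.*

*Proof.* If $\sum H_i\ne0$, all terms vanish. Otherwise let $X=L_m(H)$, which is smooth of dimension $q+3$. There is a regular function $\xi$ on $X$ such that
$$\sum_iH_i\prod_{j\ne i}(z-x_j)=S_m\cdot(z-\xi).\tag{5.1}$$
Embed $X$ as a cone in $\mathbb A^{n+2}$ by $(x,\xi)$, and let $\overline X$ be its closure. Identity (5.1) holds on $\overline X$, and $X=\overline X\cap\{S_m\ne0\}$.

Setting $z=x_i$ gives
$$S_m\cdot(x_i-\xi)=H_i\prod_{j\ne i}(x_i-x_j).$$
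The subscheme $x_i=x_j$ of $X$ is the smooth scheme $L_m(H^{(ij)})$ if $H_i+H_j\ne0$. Otherwise it is empty, since $\omega_x$ would have at most $m$ poles. By Bézout's theorem, the sum in the statement equals $\deg\overline X$, provided that $\overline X\cap\{S_m=0,\ \xi=x_i\}$ has dimension at most $q+1$.

Write
$$\eta=\frac{(z-\xi)\,dz}{\prod_j(z-x_j)}=\sum_{j\ge m}\eta_j\,z^{-j-1}dz,$$
where the $\eta_j$ are polynomials in $(x,\xi)$, and put $\eta_j=0$ for $j<m$. On $X$ we have $S_j=S_m\eta_j$. Hence
$$\eta_{pj}=S_m^{p-1}\eta_j^p\quad\text{on }\overline X .$$
So $\eta$ is exact wherever $S_m=0$.

If moreover $\xi=x_i$, then $\eta=dz/\prod_{j\ne i}(z-x_j)$. By Lemma 2.2 iii), the tuple $(x_j)_{j\ne i}$ lies in a set of dimension at most $q+1$. Finally, (5.1) gives $\omega_x=0$, so the points $x_j$ collide according to a resonant partition. In particular $x_i$ equals another $x_j$. The bound follows. ∎

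### 5.2. Solving the relations

*Proof of Theorem 1.3.* Let $\chi$ be a nontrivial complex additive character of $\mathbb F_p$. For a function $F$ on $\mathbb F_p^n$, put $\widehat F(\phi)=\sum_hF(h)\chi(\phi\cdot h)$. Let $\beta_u(\phi)$ be the number of entries of $\phi$ equal to $u$.

The definition of $N(h)$ makes sense for all $h\in\mathbb F_p^n$. It is the sum of $(-m)^{c(\sigma)}$ over the permutations $\sigma$ on each of whose $c(\sigma)$ cycles $h$ sums to zero. Therefore
$$\widehat N(\phi)=\sum_{\sigma:\ \phi\circ\sigma=\phi}(-m)^{c(\sigma)}p^{\,n-c(\sigma)}=\prod_{u\in\mathbb F_p}\ \prod_{i=0}^{\beta_u(\phi)-1}(pi-m).\tag{5.2}$$

Suppose that $p\mid m$. Some $\beta_u(\phi)$ always exceeds $m/p$, so (5.2) vanishes and $N=0$. By Proposition 3.3 no configuration is realizable, and the theorem holds.

From now on $p\nmid m$, so $\widehat N$ vanishes nowhere. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb F_p^m$. For $a,b\in\mathbb F_p$ and $\rho\in\mathbb F_p^m$, put
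$$F(a,b,\rho)=\sum_{j=1}^mD(b,\rho+a\varepsilon_j)-m\,\mathbf 1_{a=0}\,D(b,\rho).$$
We check that $F(a,b,\rho)=F(b,a,\rho)$.

- If $ab=0$, or if $\rho$ has at least two zero entries, both sides vanish.
- If $ab\ne0$ and $\rho$ has exactly one zero entry, both sides are the value of $D$ on $a$, $b$ and the nonzero entries of $\rho$.
- Otherwise, apply Proposition 5.1 to $H=(a,b,\rho)$ and cancel the common term $D(a+b,\rho)$.

The Fourier transform of $F$ at $(u,v,\psi)$ is $(p\beta_u(\psi)-m)\,\widehat D(v,\psi)$. Hence
$$(p\beta_u(\psi)-m)\,\widehat D(v,\psi)=(p\beta_v(\psi)-m)\,\widehat D(u,\psi).$$
By (5.2), this says that $\widehat D/\widehat N$ does not depend on the first coordinate. Being symmetric, it is constant. So $D=\lambda N$, where $\lambda$ depends only on $m$ and $p$.

We compute $\lambda$ on $h^0=(1,\dots,1,-m)$. Translate so that $x_n=0$, and let $\sigma_1,\dots,\sigma_m$ be the elementary symmetric functions of $x_1,\dots,x_m$. Then $\omega_x=d\log\prod_{i\le m}(1-x_i/z)$. The realizations are therefore given by $\sigma_m\ne0$ and $\sigma_j=0$ for $j<m$ prime to $p$.

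The $\sigma_j$ form a regular sequence, and the map $(\sigma_1,\dots,\sigma_m)$ is étale where the $x_i$ are distinct. So the closure of the set of realizations is a reduced complete intersection, and
$$D(h^0)=\prod_{j<m,\ p\nmid j}j=\frac{(m-1)!}{p^q\,q!} .$$

On the other hand, in the permutations counted by $N(h^0)$, the cycle through the last index contains $i\equiv m \pmod p$ other indices. All other cycles have length divisible by $p$. The exponential formula gives
$$N(h^0)=m!\,[t^m]\Big(-m\,\frac{t^{\langle m\rangle}}{1-t^p}\,(1-t^p)^{m/p}\Big)=-\frac{m\cdot m!}{p^q\,q!}\prod_{i=1}^q(ip-m).$$
Thus $\lambda^{-1}=-m^2\prod_{i=1}^q(ip-m)$. This gives the criterion and the degree. Smoothness and dimension follow from Lemma 2.1. ∎

## 6. Configurations with many poles

We prove the converse in Theorem 1.5. Let $h$ be an unobstructed configuration with $n\ge20p$ and $p\nmid m$. For $p=2$ it is the configuration $h^0$ above, so assume that $p$ is odd.

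An *atom* is a configuration with no proper nonempty subfamily of sum zero. By considering partial sums, an atom has at most $p$ entries. It is realizable by Theorem 1.3, since it has only one resonant partition. Every configuration can be partitioned into atoms.

By Proposition 2.3 and Corollary 1.2, it suffices to partition $h$ into atoms of sizes $n_J$ so that every set $I$ of blocks satisfies
$$\Big\langle\sum_{J\in I}(n_J-1)\Big\rangle\le1+W_I,\qquad W_I=\sum_{J\in I}(n_J-2)+\sum_{J\notin I}(p-n_J).\tag{6.1}$$
This is automatic when $W_I\ge p-2$. Define the *cost* of a block as $\min(n_J-2,\,p-n_J)$. If we find disjoint atoms of total cost at least $p-2$, we can partition the rest arbitrarily into atoms, and we are done.

### 6.1. Every residue occurs fewer than $6p$ times

For each pair of opposite residues, keep only the entries equal to the more frequent one. At least $10p$ entries remain, and no two of them are opposite. Put $t=(p+1)/2$.

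From these entries we extract atoms of size between $3$ and $t$. Such an atom has cost $n_J-2\ge n_J/3$. So as long as the total cost is less than $p-2$, more than $7p$ entries are unused.

Among the unused entries we can choose $p$ in which no value occurs more than $t$ times. Distribute them into $t$ nonempty sets $A_1,\dots,A_t$, each without repetition. The Cauchy–Davenport inequality $|A+B|\ge\min(p,|A|+|B|-1)$ gives
$$A_1+(A_2\cup\{0\})+\dots+(A_t\cup\{0\})=\mathbb F_p .$$
So some nonempty subfamily of at most $t$ entries has sum zero. It contains an atom, which has at least three entries. The extraction therefore continues until the total cost reaches $p-2$.

### 6.2. Some residue occurs at least $6p$ times

Scale $h$ so that this residue is $1$. Represent each entry by an integer $r$ with $|r|\le(p-1)/2$, and call $|r|-1$ its *weight*. Choose a maximal family $T$ of entries of positive weight with total weight at most $p-3$. If some entry of positive weight is not in $T$, choose one and call it *extra*.

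We form *kernels* as follows. The extra entry is a kernel, and so is each negative entry of $T$. The positive entries of $T$ are divided into at most three kernels: list them, and take the entry at which the partial weight first exceeds half of their total, the entries before it, and the entries after it.

A kernel with several entries thus has at most half the weight of $T$. Every kernel has weight at most $(p-3)/2$.

Complete each kernel of weight $w$ to an atom by adding entries $1$.

- A negative entry $r$ receives $|r|\le2w$ of them. The atom has size $w+2$.
- A positive kernel has sum at most $2w<p$. It receives enough of them to bring the sum to $p$. The atom has size $p-w$.

In both cases the cost is $w$. We have used fewer than $4p+2p$ entries $1$, so enough are available. If there is an extra entry, the total cost is at least $p-2$ by the maximality of $T$, and we are done.

Otherwise all remaining entries are $\pm1$. Divide them into pairs $(1,-1)$ and constant blocks of size $p$. Let $I$ be a set of blocks with $W_I\le p-3$.

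The set $I$ contains no constant block, since that block alone would contribute $p-2$. Nor does it contain a block whose kernel has several entries. If such a kernel has weight $w$, its block contributes $p-2-w$, and the other kernels contribute at least $w$. So every block in $I$ consists of $n_J-1$ entries $1$ and one further entry.

We now choose new integer representatives $r_i$. In a block of $I$, represent the further entry by $-(n_J-1)$ and the others by $1$. In a block outside $I$, take representatives of one sign with sum $\pm p$, which is possible for each type of block above. Then
$$\sum_i(|r_i|-1)=W_I,\qquad \sum_{r_i>0}r_i\equiv\sum_{J\in I}(n_J-1)\pmod p .$$
Since $h$ is not obstructed, (6.1) holds. This completes the proof of Theorem 1.5. ∎

## 7. Applications

Both applications rest on known descriptions by Hurwitz trees, which we recall.

Consider a stable curve of genus zero over $k$, marked by a point $\infty$ and by further points carrying positive weights. On each component, choose a coordinate $z$ that sends to infinity the special point leading towards $\infty$. Give every other special point $y$ of the component the total weight $e(y)$ of the marked points at or beyond it. The *differential of the component* is $dz/\prod_y(z-y)^{e(y)}$.

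We omit the metric data of Hurwitz trees, since they can always be chosen after extending the base ring.

### 7.1. Automorphisms of the $p$-adic disc

By [GM] and Henrio's realization theorem [He], an automorphism as in Proposition 1.6 i) exists if and only if there is such a curve with $n$ points of weight $1$, in which every component is of one of two kinds:

- its finite special points are all marked, and they realize the corresponding subfamily of $h$;
- its finite special points are all nodes, and its differential is exact.

Equidistant fixed points correspond to curves with a single component.

*Proof of Proposition 1.6.* By this description, ii) says that $h$ is realizable. So ii) and iii) are equivalent by Theorem 1.3, both being false if $\sum h_i\ne0$. Clearly ii) implies i).

Assume i), and proceed from the ends of the tree towards $\infty$. By induction and Proposition 2.3, the subfamily of $h$ lying on or beyond each component is realizable. At the last component, this says that $h$ is realizable. ∎

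### 7.2. Artin–Schreier covers

Dang [Da] proves the following. For $s\ge2$, the splitting in Proposition 1.7 exists if and only if $\sum e_i=e$ and there is a curve as above, with weights $e_1,\dots,e_s$, in which the differential of every component is exact.

*Proof of Proposition 1.7.* The case $s=1$ is trivial. An exact tuple gives a curve with one component.

For the converse we remove the nodes one at a time. Consider two exact differentials whose orders at a common node have sum $-2$. It suffices to show that their remaining orders together satisfy Theorem 1.1. Condition i) is clear.

The remainders at the node are $b$ and $p-2-b$ for some $b$. So the invariants of the two sides satisfy $\kappa=\kappa_1+\kappa_2-1$. Let $I=I_1\sqcup I_2$ with $|I|\not\equiv\kappa\pmod 2$. Then $|I_1|-\kappa_1$ and $|I_2|-\kappa_2$ have the same parity.

If both are even, add the node to $I_1$ and to $I_2$. If both are odd, add it to neither. Condition ii) now applies on each side, and the node contributes exactly $p-2$ to the sum of the two inequalities. Hence $w_I\ge p-2$.

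So $(e_1,\dots,e_s)$ is exact, and Corollary 1.2 concludes the proof. ∎
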